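\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The anisotropic $N$-Liouville equation: a short proof]{A short proof of the classification theorem for the anisotropic $N$-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35J92, 35B06, 35B08, 35B53}
\keywords{Liouville equation; Finsler $N$-Laplacian; Mass quantization; Wulff inequality}

\begin{abstract}
We give a short proof of the theorem of Ciraolo and Li which classifies the finite-mass solutions of
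$$-\Delta_N^H\,u=e^u\quad\text{in }\R^N,\qquad N\ge2.$$
The argument takes place entirely in $W^{1,N}_{\mathrm{loc}}$. It uses no elliptic regularity theory, no pointwise asymptotics at infinity and no characterization of isoperimetric sets. As a by-product, the smoothness and uniform convexity assumptions on $H$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Chen and Li \cite{CL1991}, every solution of the Liouville equation $-\Delta u=e^u$ in $\R^2$ with $e^u\in L^1(\R^2)$ is obtained from $\log\big(8(1+|x|^2)^{-2}\big)$ by translation and scaling. Their proof is by moving planes. Chanillo and Kiessling \cite{CK1995} gave another one, which plays a Pohozaev identity against the isoperimetric inequality, as Lions \cite{Lions} and Kesavan--Pacella \cite{KP} had done in a ball. Esposito \cite{Esposito} carried this second method over to the $N$-Laplacian in $\R^N$.

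Here we deal with the anisotropic problem. Let $N\ge2$ and let $H$ be a \emph{gauge} on $\R^N$, that is, a convex, positively $1$-homogeneous function which is positive away from the origin. We do not require $H$ to be even. For $H\in C^1(\R^N\setminus\{0\})$, consider
\begin{equation}\label{eq:Lio}
\begin{cases}
-\Delta_N^H\,u:=-\dv\big(H^{N-1}(\nabla u)\nabla H(\nabla u)\big)=e^u&\text{in }\R^N,\\
\int_{\R^N}e^u\,dx<+\infty.
\end{cases}
\end{equation}
Solutions are taken in $W^{1,N}_{\mathrm{loc}}(\R^N)$, and the equation is meant in the sense of distributions. They are described in terms of the reflected dual gauge
$$\hat H_0(x):=\max_{H(\xi)=1}(-x\cdot\xi).$$

\begin{theorem}\label{thm:main}
Let $H\in C^1(\R^N\setminus\{0\})$ be a gauge. For every solution $u$ of \eqref{eq:Lio} there are $\lambda>0$ and $x_0\in\R^N$ such that
\begin{equation}\label{eq:bubble}
u(x)=\log\frac{N\left(\frac{N^2}{N-1}\right)^{N-1}\lambda^N}{\left[1+\lambda^{\frac{N}{N-1}}\hat{H}_0^{\frac{N}{N-1}}(x-x_0)\right]^N}.
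\end{equation}
\end{theorem}

When $H\in C^2(\R^N\setminus\{0\})$ and $H^2$ is uniformly convex, this is the main theorem of Ciraolo and Li \cite{CL}, which settled a conjecture of Wang and Xia \cite{WX}. Our purpose is to give a simpler proof. The weaker hypothesis on $H$ costs nothing, and even differentiability is needed only to write the equation; see Remark \ref{rk:crystal}.

Most of the work in \cite{Esposito,CL} goes into the expansion of $u$ and $\nabla u$ at infinity, which is needed to pass to the limit in the Pohozaev identity. In \cite{CL} it comes from Brezis--Merle and $C^{1,\alpha}$ estimates, the Harnack inequality, an extension of Serrin's theory of isolated singularities, barriers, and two blow-down arguments resting on a Liouville theorem. Extensions to convex cones and to singular weights are given in \cite{DGL,XZ}.

Other arguments have appeared since. For the Euclidean norm, Ciraolo, Esposito and Li \cite{CEL} found a $P$-function proof, which starts from the known asymptotics and from second order regularity. On manifolds, Catino, Monticelli and Roncoroni \cite{CMR} and Cai \cite{Cai} bound the mass from above by a capacity estimate, but they assume a sharp logarithmic lower bound on $u$. Closest to our treatment of infinity is the work of Liu, Tang and Wang \cite{LTW} on equations with a sign-changing coefficient. They pass to the limit in the Pohozaev identity using only $W^{1,N}$ convergence on a sequence of annuli. Their solutions are $C^1$ and bounded above, their $H$ is even and uniformly convex, and the convergence is obtained by harmonic replacement, with the help of the exponential estimate and the Liouville theorem of \cite{CL}.

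\subsection{Averages in place of asymptotics}
We average over the whole annulus $\{1<\hat H_0<R\}$ with respect to the dilation invariant measure $\hat H_0^{-N}dx$. Testing the equation shows that, along a sequence $R\to\infty$, the mean energy is asymptotically at most the product of the mean radial slope and the mean radial flux. This leaves no room in H\"older's inequality, and so it determines the averages that occur in the Pohozaev identity. No compactness argument is involved.

\subsection{Outline of the proof of Theorem \ref{thm:main}}
The overall scheme is that of \cite{CK1995,Esposito,CL}: the Pohozaev identity gives the mass, and this value forces equality in a level set inequality that goes back to \cite[Lemma 1.1]{CL1991}. We derive the level set inequality by testing with truncations, following Talenti \cite{Talenti} and, in the anisotropic case, \cite{AFTL}. The Pohozaev identity comes from the classical method of inner variations together with convexity (compare \cite{DMS}). In the equality case, a suitable function of $u$ solves an eikonal equation, a device known from the study of equality in the P\'olya--Szeg\H{o} inequality \cite{BZ,FV}. A comparison of volumes then identifies this function with $\hat H_0(\cdot-x_0)$.

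\subsection{Notation and organization of the paper}
We write $\rho=\hat H_0$, $W_R=\{\rho<R\}$ and $\omega=|W_1|$, where $|A|$ is the Lebesgue measure of a set $A$. Both $H$ and $\rho$ are Lipschitz and comparable to the Euclidean norm. By the definition of $\rho$,
\begin{equation}\label{eq:dual}
-x\cdot\xi\le\rho(x)H(\xi)\quad\text{for all }x,\xi,\qquad H(-\nabla\rho)=1,\quad x\cdot\nabla\rho=\rho\quad\text{a.e.}
\end{equation}
From now on $u$ is a fixed solution of \eqref{eq:Lio} and $z=H^{N-1}(\nabla u)\nabla H(\nabla u)$, with $z=0$ where $\nabla u=0$. Homogeneity and convexity give
\begin{equation}\label{eq:z}
z\cdot\nabla u=H^N(\nabla u),\qquad z\cdot\xi\le H^{N-1}(\nabla u)H(\xi)\quad\text{for all }\xi\in\R^N.
\end{equation}
In particular $|z|\le CH^{N-1}(\nabla u)$. Constants $C$ may depend on $N$, $H$ and $u$, and integrals with no indicated domain are over $\R^N$. We define $M,\gamma>0$ by
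$$M=\int e^u\,dx=N\omega\gamma^{N-1}.$$

Section \ref{sec:pre} contains the level set estimates, and Section \ref{sec:asym} computes the averages at infinity. We show that $\gamma=\frac{N^2}{N-1}$ in Section \ref{sec:quant} and conclude in Section \ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}

Apart from basic Sobolev calculus, we use three classical facts. None of them involves a differential equation.

\smallskip
\noindent\emph{Trudinger's embedding} \cite{Trudinger}. If $v\in W^{1,N}_{\mathrm{loc}}(\R^N)$, then $e^v\in L^s_{\mathrm{loc}}(\R^N)$ for every $s<\infty$. Hence $e^u\in W^{1,1}_{\mathrm{loc}}$ with gradient $e^u\nabla u$, and by density
\begin{equation}\label{eq:weak}
\int z\cdot\nabla\varphi\,dx=\int e^u\varphi\,dx\quad\text{for all compactly supported }\varphi\in W^{1,N}(\R^N).
\end{equation}

\noindent\emph{The Wulff inequality} (see \cite[Theorem 1.2]{CRS}). Integrated by means of the coarea formula, it states that for $0\le v\in W^{1,1}(\R^N)$
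\begin{equation}\label{eq:Wulff}
\int H(\nabla v)\,dx\ge N\omega^{\frac1N}\int_0^\infty|\{v>\tau\}|^{\frac{N-1}{N}}\,d\tau.
\end{equation}

\noindent\emph{Morrey's inequality on spheres.} If $v\in W^{1,N}_{\mathrm{loc}}(\R^N)$, then for a.e.\ $R>0$ the trace of $v$ on $\partial W_R$ is continuous and
\begin{equation}\label{eq:Morrey}
\Big(\osc_{\partial W_R}v\Big)^N\le CR\,\frac{d}{dR}\int_{W_R}H^N(\nabla v)\,dx.
\end{equation}
For round spheres this is the rescaled embedding $W^{1,N}(\mathbb S^{N-1})\subset C(\mathbb S^{N-1})$, also known as Gehring's oscillation lemma. The general case follows by composing $v$ with the bi-Lipschitz map $y\mapsto|y|y/\rho(y)$, which takes $\{|y|<R\}$ onto $W_R$.

\smallskip
For $t\in\R$ we set
$$\mu(t)=|\{u>t\}|,\qquad m(t)=\int_{\{u>t\}}e^u\,dx,\qquad g(t)=\left(\frac{m(t)}{N\omega}\right)^{\frac1{N-1}}.$$
These functions are nonincreasing, with $\mu(t)\le Me^{-t}$, $g(-\infty)=\gamma$ and $g(+\infty)=0$. By Fubini's theorem,
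\begin{equation}\label{eq:layer}
m(t)=e^t\mu(t)+\int_t^\infty e^\tau\mu(\tau)\,d\tau,\qquad M=\int_\R e^\tau\mu(\tau)\,d\tau.
\end{equation}

\begin{lemma}\label{lem:level}
For every Borel function $\phi\ge0$ on $\R$,
\begin{align}
\int\phi(u)H^N(\nabla u)\,dx&=\int_\R\phi\,m\,dt,\label{eq:energy}\\
\int\phi(u)H(\nabla u)\,dx&\ge N\omega^{\frac1N}\int_\R\phi\,\mu^{\frac{N-1}{N}}\,dt.\label{eq:perimeter}
\end{align}
Moreover,
\begin{equation}\label{eq:Talenti}
-g\mu'\ge N\mu\quad\text{a.e.\ in }\R,\qquad\text{and}\qquad\int_0^\infty m\,dt<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(t)=(1+e^{-t/(N-1)})^{1-N}$ satisfies $0<\psi<1$, $0<\psi'<1$ and $\psi^N=e^t(\psi')^{N-1}$. Let $0\le\zeta\le1$ be a compactly supported Lipschitz function with $\zeta=1$ on $W_R$ and $|\nabla\zeta|\le1/R$, and put $I=\int\zeta^N\psi'(u)H^N(\nabla u)\,dx<\infty$. By Young's inequality,
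$$\int\zeta^{N-1}\psi(u)|z|\,dx\le C\int\big(\zeta^N\psi'(u)H^N(\nabla u)\big)^{\frac{N-1}{N}}e^{\frac uN}\,dx\le C(I+M).$$
Thus \eqref{eq:weak} with $\varphi=\zeta^N\psi(u)$ gives $I\le M+\frac CR(I+M)$. So $I$ stays bounded as $R\to\infty$, and the last display shows that $\psi(u)|z|\in L^1(\R^N)$.

Fix $s<t$ and let $T=\min\{(u-s)^+,t-s\}$. Since $T\le(t-s)\psi(u)/\psi(s)$, we have $T|z|\in L^1(\R^N)$. Taking $\varphi=\zeta T$ in \eqref{eq:weak} and letting $R\to\infty$, we therefore get
$$\int_{\{s<u<t\}}H^N(\nabla u)\,dx=\int e^uT\,dx=\int_s^tm\,d\tau.$$
As $\mu(s)<\infty$, it follows that $T\in W^{1,1}(\R^N)$. By \eqref{eq:Wulff} and H\"older's inequality,
\begin{equation}\label{eq:slab}
N\omega^{\frac1N}\int_s^t\mu^{\frac{N-1}{N}}d\tau\le\int_{\{s<u<t\}}H(\nabla u)\,dx\le\Big(\int_s^tm\,d\tau\Big)^{\frac1N}\big(\mu(s)-\mu(t)\big)^{\frac{N-1}{N}}.
\end{equation}
This proves \eqref{eq:energy} and \eqref{eq:perimeter} when $\phi$ is the indicator function of a bounded open interval. Each side is the integral of $\phi$ against a Radon measure on $\R$, so the general case follows by outer regularity.

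Dividing \eqref{eq:slab} by $t-s$ and letting $s\uparrow t$ gives $N^N\omega\mu^{N-1}\le m\,(-\mu')^{N-1}$ a.e., that is, $-g\mu'\ge N\mu$. For large $t$ we have $g\le1$, hence $\mu'\le-N\mu$ a.e. Since $\mu$ is nonincreasing, this implies $\mu(t)\le Ce^{-Nt}$ for $t\ge0$. Then $m(t)\le Ce^{(1-N)t}$ for $t\ge0$ by \eqref{eq:layer}.
\end{proof}

\section{Averaged behavior at infinity}\label{sec:asym}

Write $x=s\theta$ with $s=\rho(x)$ and $\theta\in\partial W_1$. Then $dx=N\omega s^{N-1}ds\,d\sigma(\theta)$, where $\sigma$ is a probability measure on $\partial W_1$ comparable to the surface measure. For $R>1$ we introduce the mean value
$$\av{f}_R=\frac1{N\omega\log R}\int_{W_R\setminus W_1}\frac{f}{\rho^N}\,dx=\frac1{\log R}\int_1^R\!\int_{\partial W_1}f(s\theta)\,d\sigma\,\frac{ds}{s}$$
and the Lipschitz cut-off function
$$\eta_R=\min\left\{1,\frac{\log^+(R/\rho)}{\log R}\right\},\qquad\nabla\eta_R=-\frac{\nabla\rho}{\rho\log R}\,\chi_{W_R\setminus W_1}.$$
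Note that $\eta_R\to1$ pointwise as $R\to\infty$. The size of the gradient, the radial slope and the radial flux are measured by
$$h=\rho\,H(\nabla u),\qquad p=-x\cdot\nabla u,\qquad q=-\rho^{N-1}z\cdot\nabla\rho.$$
By \eqref{eq:dual} and \eqref{eq:z}, almost everywhere
\begin{equation}\label{eq:hpq}
p\le h,\qquad q\le h^{N-1},\qquad|p|\le Ch,\qquad|q|\le Ch^{N-1}.
\end{equation}
For the function $-\gamma\log\rho$ one would have $h=p=\gamma$ and $q=\gamma^{N-1}$. We show that $u$ behaves in the same way on average.

\begin{proposition}\label{prop:av}
Along some sequence $R\to\infty$,
$$\av{h^N}_R\to\gamma^N\qquad\text{and}\qquad\av{pq}_R\to\gamma^N.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the flux.} Taking $\varphi=\eta_R$ in \eqref{eq:weak}, we find that
\begin{equation}\label{eq:flux}
\av{q}_R=\frac1{N\omega}\int e^u\eta_R\,dx\to\gamma^{N-1}\quad\text{as }R\to\infty.
\end{equation}

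\emph{Step 2: the energy.} The function $E(R)=\int_{W_R}H^N(\nabla u)\,dx$ is nondecreasing and locally absolutely continuous. Since $u$ is not constant, $E(R_0)>0$ for some $R_0$. By \eqref{eq:Morrey},
$$\int_{R_0}^\infty\Big(\frac{\osc_{\partial W_R}u}{E(R)}\Big)^N\frac{dR}{R}\le C\int_{R_0}^\infty\frac{E'}{E^N}\,dR<\infty.$$
Hence there is a sequence $R\to\infty$ along which the trace of $u$ on $\partial W_R$ is continuous and $\osc_{\partial W_R}u=o(E(R))$. We consider only these radii.

Let $\ell=\min_{\partial W_R}u$. The test function $(\ell-u)^+\chi_{W_R}$ is admissible in \eqref{eq:weak} and gives
$$\int_{W_R}e^u(\ell-u)^+\,dx=-\int_{W_R\cap\{u<\ell\}}H^N(\nabla u)\,dx\le0.$$
So $u\ge\ell$ a.e.\ in $W_R$. In particular $e^\ell\omega R^N\le M$, and $\ell<0$ for large $R$. By \eqref{eq:energy} and \eqref{eq:Talenti},
$$E(R)\le\int_{\{u\ge\ell\}}H^N(\nabla u)\,dx=\int_\ell^\infty m\,dt\le C-M\ell.$$
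On the other hand, $p=-s\,\partial_su$, so integration along rays gives
$$\av{p}_R\log R=\int_{\partial W_1}\big(u(\theta)-u(R\theta)\big)\,d\sigma\ge-C-\ell-\osc_{\partial W_R}u.$$
The last two displays imply $(1-o(1))E(R)\le C+M\av{p}_R\log R$. Dividing by $N\omega\log R$, we obtain
$$(1-o(1))\av{h^N}_R\le\gamma^{N-1}\av{p}_R+o(1).$$
Since $\av{p}_R\le\av{h}_R\le\av{h^N}_R^{1/N}$, the averages $\av{h^N}_R$ are bounded. Therefore
\begin{equation}\label{eq:mean-energy}
\av{h^N-\gamma^{N-1}p}_R\le o(1).
\end{equation}

\emph{Step 3: the deficit.} Consider
\begin{align*}
D&:=\big(h^N-\gamma^{N-1}p\big)+\gamma\big(\gamma^{N-1}-q\big)\\
&\phantom{:}=(h-\gamma)\big(h^{N-1}-\gamma^{N-1}\big)+\gamma^{N-1}(h-p)+\gamma\big(h^{N-1}-q\big).
\end{align*}
The three terms in the second line are nonnegative by \eqref{eq:hpq}. The first line, together with \eqref{eq:flux} and \eqref{eq:mean-energy}, then shows that $\av{D}_R\to0$. It is thus enough to check the pointwise bounds
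$$|h-\gamma|^N\le D\qquad\text{and}\qquad|h^N-pq|\le CD.$$
The first holds because $|h^{N-1}-\gamma^{N-1}|\ge|h-\gamma|^{N-1}$. Where $h\le2\gamma$, the second follows from \eqref{eq:hpq} and the identity
$$h^N-pq=h^{N-1}(h-p)+p\,\big(h^{N-1}-q\big).$$
Where $h>2\gamma$, it follows from $|pq|\le Ch^N$ and $D\ge h^N/4$.
\end{proof}

\section{Quantization of the mass}\label{sec:quant}

\begin{proposition}\label{prop:quant}
We have $\gamma=\dfrac{N^2}{N-1}$.
\end{proposition}

\begin{proof}
With $\eta=\eta_R$, the identity of Lemma \ref{lem:Poh} below reads
$$N\omega\av{pq-\frac{h^N}{N}}_R=N\int e^u\eta_R\,dx-\frac1{\log R}\int_{W_R\setminus W_1}e^u\,dx.$$
Along the sequence of Proposition \ref{prop:av}, the left-hand side tends to $(N-1)\omega\gamma^N$. The right-hand side tends to $NM=N^2\omega\gamma^{N-1}$.
\end{proof}

It remains to prove the Pohozaev identity. No second derivatives of $u$ are needed.

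\begin{lemma}\label{lem:Poh}
For every compactly supported Lipschitz function $\eta$,
$$\int\Big[\frac{H^N(\nabla u)}{N}\,x\cdot\nabla\eta-(x\cdot\nabla u)(z\cdot\nabla\eta)\Big]dx=\int e^u\,(N\eta+x\cdot\nabla\eta)\,dx.$$
\end{lemma}

\begin{proof}
By mollification we may assume that $\eta\in C_c^\infty(B)$ for some ball $B$. Let $X(x)=\eta(x)x$. For small $|\epsilon|$, the map $\Phi_\epsilon=\mathrm{id}+\epsilon X$ is a diffeomorphism of $B$. Put $u_\epsilon=u\circ\Phi_\epsilon$ and $\xi_\epsilon=(\nabla u)\circ\Phi_\epsilon$, so that
$$\nabla u_\epsilon=\xi_\epsilon+\epsilon\big(\eta\,\xi_\epsilon+(x\cdot\xi_\epsilon)\nabla\eta\big).$$
By \eqref{eq:z} and Young's inequality,
$$\tfrac1NH^N(\xi_\epsilon)-\tfrac1NH^N(\nabla u)\ge z\cdot(\xi_\epsilon-\nabla u).$$
We integrate over $B$, change variables on the left, and use \eqref{eq:weak} with $\varphi=u_\epsilon-u$ on the right. If $J_\epsilon$ denotes the Jacobian determinant of $\Phi_\epsilon^{-1}$, the result is
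$$\int_B\frac{H^N(\nabla u)}{N}(J_\epsilon-1)\,dx\ge\int_Be^u(u_\epsilon-u)\,dx-\epsilon\int_Bz\cdot\big(\eta\,\xi_\epsilon+(x\cdot\xi_\epsilon)\nabla\eta\big)\,dx.$$
As $\epsilon\to0$, we have $(J_\epsilon-1)/\epsilon\to-\dv X$ uniformly, while $\xi_\epsilon\to\nabla u$ and
$$\frac{u_\epsilon-u}{\epsilon}=\int_0^1X\cdot\xi_{\tau\epsilon}\,d\tau\to X\cdot\nabla u$$
in $L^N(B)$. Also, $z$ and $e^u$ belong to $L^{\frac N{N-1}}(B)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ from both sides, we get the equality
$$-\int\frac{H^N(\nabla u)}{N}\dv X\,dx=\int X\cdot\nabla(e^u)\,dx-\int\big[\eta H^N(\nabla u)+(x\cdot\nabla u)(z\cdot\nabla\eta)\big]dx.$$
Since $\dv X=N\eta+x\cdot\nabla\eta$, the terms $\eta H^N(\nabla u)$ cancel. An integration by parts in the term containing $e^u$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

The value of the mass determines first the distribution function of $u$, then $H(\nabla u)$ as a function of $u$, and finally $u$ itself.

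\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the distribution function.} Let $G=\frac{N-1}{N}\,mg$, which is a constant multiple of $m^{\frac N{N-1}}$. By \eqref{eq:layer} we have $m'=e^t\mu'$ a.e., so \eqref{eq:Talenti} gives
$$-G'=-gm'=-e^tg\mu'\ge Ne^t\mu\quad\text{a.e.}$$
Since $G$ is nonincreasing, $G(s)-G(t)\ge-\int_s^tG'\,d\tau$ for $s<t$. Hence the function $G(t)-N\int_t^\infty e^\tau\mu\,d\tau$ is nonincreasing. It tends to $0$ at $+\infty$. At $-\infty$ it tends to $\frac{N-1}{N}M\gamma-NM$, which is also $0$ by Proposition \ref{prop:quant}. So it vanishes identically, and by \eqref{eq:layer}
\begin{equation}\label{eq:G}
G(t)=N\int_t^\infty e^\tau\mu\,d\tau=N\big(m(t)-e^t\mu(t)\big)\quad\text{for all }t\in\R.
\end{equation}
This shows that $G$ is continuous, hence so are $m$, $g$ and $\mu$, and in turn that $G\in C^1(\R)$. Write $\{m>0\}=(-\infty,t_0)$ with $t_0\le+\infty$. On this interval $m$, $g$ and $\mu$ are positive and of class $C^1$, and \eqref{eq:G} yields
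\begin{equation}\label{eq:system}
-g\mu'=N\mu,\qquad e^t\mu=m\Big(1-\frac g\gamma\Big).
\end{equation}
Therefore $(N-1)mg'=gm'=-Ne^t\mu=-Nm(1-g/\gamma)$, that is, $g'=(g-\gamma)/N$. As $g(t)\to0$ when $t\uparrow t_0$, we conclude that $t_0<\infty$ and $g(t)=\gamma\big(1-e^{(t-t_0)/N}\big)$.

Define $\lambda>0$ by $e^{t_0}=N\gamma^{N-1}\lambda^N$. The second equation in \eqref{eq:system} becomes
\begin{equation}\label{eq:r}
\mu(t)=\omega\,r(t)^N,\qquad r(t):=\frac1\lambda\Big(e^{\frac{t_0-t}{N}}-1\Big)^{\frac{N-1}{N}}\quad\text{for }t<t_0,
\end{equation}
and the first one becomes $-r'g=r$. Note that $r$ is a decreasing diffeomorphism of $(-\infty,t_0)$ onto $(0,\infty)$. Also $u<t_0$ a.e., because $\mu(t)\to0$ as $t\uparrow t_0$.

\emph{Step 2: an eikonal equation.} Let $k=-r'(u)H(\nabla u)\ge0$. For $s<t_0$, formulas \eqref{eq:energy} and \eqref{eq:perimeter} give
$$\int_{\{u>s\}}k^N\,dx=N\omega\int_s^{t_0}(-r')^Ng^{N-1}\,dt=N\omega\int_s^{t_0}(-r')\,r^{N-1}\,dt\le\int_{\{u>s\}}k\,dx.$$
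The third expression equals $\omega r(s)^N=|\{u>s\}|$. Hence
$$\int_{\{u>s\}}\big(k^N-Nk+N-1\big)\,dx\le0.$$
The integrand is nonnegative and vanishes only where $k=1$. Since $s$ is arbitrary, $k=1$ a.e.\ in $\R^N$.

\emph{Step 3: comparison of volumes.} Let $w=r(u)$. Each truncation $w_j=\min\{\max\{w,1/j\},j\}$ is a Lipschitz function of $u$, and $H(-\nabla w_j)\le1$ a.e.\ by Step 2. By \eqref{eq:dual}, this gives $\nabla w_j\cdot y\le\rho(y)$ a.e., for every $y\in\R^N$. Integrating along segments and letting $j\to\infty$, we see that $w$ has a nonnegative Lipschitz representative with
\begin{equation}\label{eq:Lip}
w(x)\le w(y)+\rho(x-y)\quad\text{for all }x,y\in\R^N.
\end{equation}
Moreover, by \eqref{eq:r},
\begin{equation}\label{eq:vol}
|\{w<a\}|=\omega a^N\quad\text{for all }a>0.
\end{equation}
The set $\{w<1\}$ is bounded, since otherwise $\{w<2\}$ would contain infinitely many disjoint translates of $W_1$ by \eqref{eq:Lip}. So $w$ attains its minimum at some point $x_0$, and $w(x_0)=0$ by \eqref{eq:vol}.

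Now \eqref{eq:Lip} gives $w\le\rho(\cdot-x_0)$, hence $x_0+W_a\subset\{w<a\}$ for every $a>0$. By \eqref{eq:vol} these two sets have the same measure. Letting $a$ run through the positive rationals, we conclude that $w=\rho(\cdot-x_0)$ a.e. Inverting $r$, we arrive at
$$u(x)=t_0-N\log\Big(1+\big(\lambda\rho(x-x_0)\big)^{\frac N{N-1}}\Big),$$
which is \eqref{eq:bubble}.
\end{proof}

\begin{remark}\label{rk:crystal}
The field $z$ entered the proof only through \eqref{eq:z} and the equation $-\dv z=e^u$. For an arbitrary gauge, for instance a crystalline one, \eqref{eq:z} holds whenever $z$ lies in the subdifferential of $H^N/N$ at $\nabla u$. Theorem \ref{thm:main} is therefore true for every gauge $H$, with the same proof, if \eqref{eq:Lio} is read as $-\dv z=e^u$ for some measurable field $z\in\partial(H^N/N)(\nabla u)$.
\end{remark}

\end{document}
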